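# A short, computer-free proof of the denominator conjecture in finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Geng proved that in a cluster algebra of finite type, different cluster monomials have different denominator vectors with respect to any cluster. Their proof uses a case analysis on marked surfaces for the classical types and a computer for the exceptional types. We give one short argument for all simply-laced types and deduce the other types by folding. The main point is that the piecewise linear map from $g$-vectors to denominator vectors has positive determinant on every cone.

## 1. Introduction

Let $\mathbf x=(x_1,\dots,x_n)$ be a cluster of a cluster algebra. Every cluster monomial is uniquely of the form $p(\mathbf x)/x_1^{d_1}\cdots x_n^{d_n}$, where the polynomial $p$ is divisible by no $x_i$. Its *denominator vector* is $(d_1,\dots,d_n)$. Fomin and Zelevinsky conjectured that this vector determines the monomial [FZ3, Conjecture 7.6].

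**Theorem 1** (Fu–Geng [FG2]). *In a cluster algebra of finite type, different cluster monomials have different denominator vectors with respect to any given cluster.*

**Previous work.** The theorem was first proved for bipartite initial seeds [FZ1, FZ2], and then for acyclic ones [CK, RS]. For arbitrary initial seeds, type $A$ follows from [CSZ, §5], types $A,B,C$ are treated in [FG1], and type $D$ is treated in [FG2] and independently in [Y].

The only proof of the full theorem known to me is that of [FG2]. In type $D$ it reconstructs tagged arcs from their intersection numbers, with sixteen cases for one of the tiles. The exceptional types are checked by a computer program, with 390 classes of non-acyclic exchange matrices in type $E_8$.

**What is new.** The proof below needs no surfaces, no computer, and no previously known case of the conjecture. It treats types $A,D,E$ together. The new ingredient is the following.

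**Proposition 2.** *Let $M=M_1\oplus\dots\oplus M_r$ be a basic support $\tau$-tilting module over a cluster-tilted algebra of Dynkin type, with each $M_a$ indecomposable. Then*
$$\det\big(\dim\operatorname{Hom}(M_a,M_b)\big)_{a,b}>0 .$$

This determinant is the Jacobian of the map from $g$-vectors to denominator vectors on the cone of $M$. So the map preserves orientation on every cone. It covers the negative orthant once, and is therefore bijective. The argument also shows that the denominator vectors with respect to any cluster realize the cluster complex as a complete simplicial fan.

Section 2 lists the standard results we quote. Section 3 proves Proposition 2, and Sections 4 and 5 deduce Theorem 1.

**Sources of the ideas.** Step 2 of Section 3 is a numerical analogue of the stable 3-Calabi–Yau property of Keller and Reiten [KR], which concerns the case where $M$ is the algebra itself. Step 3 adapts the method of subadditive functions [HPR, Am]. Graded Cartan matrices, used in Step 5, go back to Wilson [W]; see [E] for a recent application in finite global dimension. Orientation arguments like that of Section 4 are a standard way to recognize fans; compare [CSZ, MP].

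## 2. Standard facts

### 2.1. Denominators and roots

Let $\Phi$ be a finite crystallographic root system with simple roots $\alpha_i$ and simple reflections $s_i$. Choose a bipartition $I_+\sqcup I_-$ of its Dynkin diagram. Let $\Phi_{\ge-1}$ consist of the positive roots and the negative simple roots. For $\varepsilon=\pm$, the involution $\tau_\varepsilon$ of $\Phi_{\ge-1}$ fixes $-\alpha_i$ for $i\notin I_\varepsilon$, and acts on all other elements as $\prod_{i\in I_\varepsilon}s_i$.

**(R1)** [FZ1, §§2–3] Every orbit of $\langle\tau_+,\tau_-\rangle$ contains a negative simple root. The *compatibility degree* $(\alpha\|\beta)$ is the unique $\tau_\pm$-invariant function on pairs such that $(-\alpha_i\|\beta)$ is the coefficient of $\alpha_i$ in $\beta$. Thus $(\alpha\|\alpha)=-1$, following the convention of [CP]. For $\alpha\ne\beta$ we have $(\alpha\|\beta)\ge0$, with equality if and only if $(\beta\|\alpha)=0$. In that case $\alpha$ and $\beta$ are *compatible*. A *cluster* is a maximal set of pairwise compatible roots.

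**(R2)** [FZ2], [CP, Corollary 3.2] For a cluster algebra of finite type there is a root system $\Phi$ and a bijection $\beta\mapsto x_\beta$ from $\Phi_{\ge-1}$ to the cluster variables, under which clusters correspond to clusters. The denominator vector of $x_\beta$ with respect to any cluster $C$ is
$$d_C(\beta)=\big((\gamma\|\beta)\big)_{\gamma\in C}.$$
This does not depend on the coefficients of the cluster algebra.

Let $|\Delta|$ be the set of functions $m:\Phi_{\ge-1}\to\mathbb R_{\ge0}$ whose support is pairwise compatible, and put $d_C(m)=\sum_\beta m(\beta)d_C(\beta)$. The cluster monomials are the products $\prod x_\beta^{m(\beta)}$ for integer-valued $m\in|\Delta|$, and such a product has denominator vector $d_C(m)$. So Theorem 1 and the statement about fans both follow from the next theorem.

**Theorem 3.** *For every cluster $C$, the map $d_C:|\Delta|\to\mathbb R^C$ is bijective.*

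This map is the product of the corresponding maps for the irreducible components of $\Phi$. We therefore assume that $\Phi$ is irreducible, and we fix $C=\{\gamma_1,\dots,\gamma_n\}$.

### 2.2. Modules

Until Section 5, $\Phi$ is simply-laced. We work over $\mathbb C$ with finite-dimensional modules, and write $\hom=\dim\operatorname{Hom}$ and $\operatorname{ext}=\dim\operatorname{Ext}^1$. The categories $\operatorname{add}M$, $\operatorname{Fac}M$ and $\operatorname{Sub}M$ consist of the summands, quotients and submodules of the modules $M^k$, respectively.

Let $Q$ be the Dynkin quiver with bipartite orientation. Put $\mathcal D=D^b(\mathbb CQ)$ and $F=\tau^{-1}[1]$, where $\tau$ is the Auslander–Reiten translation.

**(M1)** [Ke], [BMRRT, §§1, 3, 4] The cluster category $\mathcal C=\mathcal D/F$ is triangulated and 2-Calabi–Yau. Its indecomposables $X_\beta$ are indexed by $\Phi_{\ge-1}$, and $\operatorname{ext}(X_\alpha,X_\beta)=(\alpha\|\beta)$ for $\alpha\neq\beta$. Its basic cluster-tilting objects are the sums $X_U=\bigoplus_{\beta\in U}X_\beta$, where $U$ is a cluster.

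Put $T=X_C[-1]$, $\Gamma=\operatorname{End}_{\mathcal C}(T)$ and $M_\beta=\operatorname{Hom}_{\mathcal C}(T,X_\beta)$. The algebras $\Gamma$ obtained in this way are the cluster-tilted algebras of Dynkin type. By (R1) and (M1),
$$d_C(\beta)=\underline{\dim}\,M_\beta\quad(\beta\notin C),\qquad d_C(\gamma_i)=-e_i .$$

**(M2)** [BMR], [AIR, Theorem 4.1] For a cluster-tilting object $T$ of any Hom-finite Krull–Schmidt 2-Calabi–Yau triangulated category $\mathcal C$, the functor $\operatorname{Hom}_{\mathcal C}(T,-)$ induces an equivalence $\mathcal C/(T[1])\simeq\operatorname{mod}\operatorname{End}(T)$. It also induces a bijection from basic cluster-tilting objects to basic support $\tau$-tilting modules. In particular, our $\Gamma$ has only finitely many indecomposable modules.

**(M3)** [AIR, Propositions 1.2 and 2.2], [ASS, Theorem VI.2.5] Let $M$ be a support $\tau$-tilting module over any finite-dimensional algebra. Then $\operatorname{Hom}(M,\tau M)=0$, the category $\operatorname{Fac}M$ is closed under extensions, and $\operatorname{Ext}^1(M,\operatorname{Fac}M)=0$. Moreover, $M$ is a tilting module modulo its annihilator. Hence every $X\in\operatorname{Fac}M$ fits into an exact sequence $0\to X'\to M'\to X\to0$ with $M'\in\operatorname{add}M$ and $X'\in\operatorname{Fac}M$.

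**(M4)** [P, §3.2] For $\Gamma$-modules $X,Y$, put $\chi(X,Y)=\hom(X,Y)-\operatorname{ext}(X,Y)$. Then $\chi(X,Y)-\chi(Y,X)$ is a bilinear function of $\underline{\dim}\,X$ and $\underline{\dim}\,Y$.

**(M5)** Put $g(\gamma_i)=-e_i$. For $\beta\notin C$, take a minimal projective presentation $P_1\to P_0\to M_\beta\to0$ and put $g(\beta)=[P_0]-[P_1]\in\mathbb Z^n$, in the basis of indecomposable projectives. For $\beta\notin C$ and any module $Y$, [AIR, Proposition 2.4] gives
$$g(\beta)\cdot\underline{\dim}\,Y=\hom(M_\beta,Y)-\hom(Y,\tau M_\beta).$$
As for every representation-finite algebra, the $g$-vectors form a complete simplicial fan [DIJ, §§5–6], [As, §4]. That is, $m\mapsto\sum_\beta m(\beta)g(\beta)$ is a bijection $g:|\Delta|\to\mathbb R^n$.

## 3. Proof of Proposition 2

Let $K=(\hom(M_a,M_b))_{a,b}$. The empty determinant is $1$, so assume $M\neq0$. We study the category
$$\mathcal Z=\operatorname{Fac}M\cap\operatorname{Sub}M .$$

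### Step 1. $\mathcal Z$ is a Frobenius category with projective-injective objects $\operatorname{add}M$.

Write $M=\operatorname{Hom}_{\mathcal C}(T,X_U)$ for a cluster $U$. By the 2-Calabi–Yau property, the linear dual of $M$ is $\operatorname{Hom}_{\mathcal C}(X_U,T[2])$. This is a support $\tau$-tilting $\Gamma^{\rm op}$-module, by (M2) applied to $\mathcal C^{\rm op}$ and $T[2]$. So $M$ satisfies both (M3) and the dual statement about $\operatorname{Sub}M$.

Consequently $\mathcal Z$ is closed under extensions and summands, and
$$\operatorname{Ext}^1(M,\mathcal Z)=0=\operatorname{Ext}^1(\mathcal Z,M).$$
For $Z\in\mathcal Z$, (M3) gives an exact sequence
$$0\to\Omega Z\to M'\to Z\to0,\qquad M'\in\operatorname{add}M, \tag{1}$$
with $\Omega Z\in\operatorname{Fac}M$. Since $\Omega Z\subseteq M'$, we have $\Omega Z\in\mathcal Z$. Dually, $Z$ embeds in an object of $\operatorname{add}M$ with cokernel in $\mathcal Z$. This proves the claim.

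Any summand of $\Omega Z$ lying in $\operatorname{add}M$ is injective in $\mathcal Z$ and splits off from (1). We always remove such summands. As in any Frobenius category, $\Omega$ is an autoequivalence of the stable category [H, §I.2]. It therefore permutes the finite set $\mathcal N$ of isomorphism classes of indecomposables of $\mathcal Z$ outside $\operatorname{add}M$. It also satisfies $\operatorname{ext}(\Omega Y,\Omega Z)=\operatorname{ext}(Y,Z)$.

### Step 2. $\operatorname{Ext}^1(\Omega^2Z,Z)\ne0$ for every $Z\in\mathcal N$.

Let $Y,Z\in\mathcal Z$, and let $\delta$ be the formal combination $\Omega Z-M'+Z$ of the terms of (1). The long exact sequences associated with (1) give
$$\hom(\delta,Y)=\operatorname{ext}(Z,Y),\qquad \hom(Y,\delta)=\operatorname{ext}(Y,\Omega Z).$$
Hence $\chi(\delta,Y)=-\operatorname{ext}(\Omega Z,Y)$ and $\chi(Y,\delta)=-\operatorname{ext}(Y,Z)$. Since $\underline{\dim}\,\delta=0$, these two numbers are equal by (M4). Thus
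$$\operatorname{ext}(\Omega Z,Y)=\operatorname{ext}(Y,Z)\qquad\text{for all }Y,Z\in\mathcal Z .$$
In particular $\operatorname{ext}(\Omega^2Z,Z)=\operatorname{ext}(Z,\Omega Z)$. For $Z\in\mathcal N$ this is nonzero, because (1) does not split.

### Step 3. A maximum principle.

*Let $\varphi$ be a real-valued function on the objects of $\mathcal Z$ that is additive on short exact sequences in $\mathcal Z$ and vanishes on $\operatorname{add}M$. Then $\varphi=0$.*

Let $N=\bigoplus_{Z\in\mathcal N}Z$, and put $\ell(X)=\operatorname{ext}(N,X)$ for $X\in\mathcal Z$. Since $\Omega N\cong N$, we have $\ell(\Omega X)=\ell(X)$. By Step 2, $\ell$ is positive on $\mathcal N$. By (1), $\varphi(\Omega X)=-\varphi(X)$.

Suppose $\varphi\ne0$. Let $\mu>0$ be the maximum of $|\varphi|/\ell$ on $\mathcal N$, attained at $Z$. Decomposing into indecomposables shows that $|\varphi|\le\mu\ell$ on all of $\mathcal Z$. By Step 2 there is a non-split exact sequence
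$$0\to Z\to E\to\Omega^2Z\to0$$
in $\mathcal Z$. Since $\Omega^2Z$ is a summand of $N$, the connecting map $\operatorname{Hom}(N,\Omega^2Z)\to\operatorname{Ext}^1(N,Z)$ is nonzero. Therefore
$$\ell(E)<\ell(Z)+\ell(\Omega^2Z)=2\ell(Z).$$
On the other hand, $\varphi(E)=\varphi(Z)+\varphi(\Omega^2Z)=2\varphi(Z)$. This gives the contradiction
$$2\mu\,\ell(Z)=|\varphi(E)|\le\mu\,\ell(E)<2\mu\,\ell(Z).$$

### Step 4. $\det K\neq0$.

Let $\Lambda=\operatorname{End}(M)$ and $H=\operatorname{Hom}(M,-)$. The indecomposable projective $\Lambda$-modules are the $HM_b$. Let $S_b$ be the simple top of $HM_b$. A projective presentation of $S_b$ is induced by a map $u:M''\to M_b$ with $M''\in\operatorname{add}M$.

Let $Z_b$ be the sum of the images of all maps $M\to\ker u$. Then $Z_b\in\mathcal Z$ and $HZ_b=H(\ker u)$. So we have an exact sequence
$$0\to HZ_b\to HM''\to HM_b\to S_b\to0. \tag{2}$$

Suppose $vK=0$ for a real row vector $v$. The function $\varphi=\sum_a v_a\hom(M_a,-)$ vanishes on $\operatorname{add}M$. It is additive on $\mathcal Z$, because $\operatorname{Ext}^1(M,\mathcal Z)=0$. By Step 3 it vanishes on $\mathcal Z$. Taking the scalar product of $v$ with the dimension vectors in (2) gives
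$$v_b=\varphi(M_b)-\varphi(M'')+\varphi(Z_b)=0 .$$
This holds for every $b$, so $v=0$.

### Step 5. $\det K\ge0$.

We first grade $\Lambda$. The indecomposables of $\mathcal D$ form the mesh category of $\mathbb ZQ$ [H, §I.5.6]. Since $Q$ is a tree, there is an integer function $h$ on the vertices of $\mathbb ZQ$ that increases by $1$ along every arrow. It is unique up to a constant, so $h(FX)-h(X)$ is constant. For indecomposables $X,Y$, grade
$$\operatorname{Hom}_{\mathcal C}(X,Y)=\bigoplus_i\operatorname{Hom}_{\mathcal D}(X,F^iY)$$
by placing the $i$-th summand in degree $h(F^iY)-h(X)$.

Degrees add under composition, and every nonzero homogeneous non-isomorphism has positive degree. The ideal $(T[1])$ is homogeneous, since it is generated by identity morphisms. By (M2), $\Lambda$ inherits a nonnegative grading whose degree zero part is spanned by the identities of the $M_a$. Put
$$K(t)_{ab}=\sum_k\dim\operatorname{Hom}(M_a,M_b)_k\,t^k .$$
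Then $K(0)$ is the identity matrix and $K(1)=K$.

The functor $H$ is exact on $\mathcal Z$. Apply it to the sequences (1) for $Z_b,\Omega Z_b,\Omega^2Z_b,\dots$, and splice the results with (2). This gives a projective resolution of $S_b$. Its terms have bounded dimension, because $\Omega$ permutes the finite set $\mathcal N$.

The minimal graded projective resolution of $S_b$ is also minimal as an ungraded resolution, so its terms have bounded dimension too. Its $j$-th term is generated in degrees $\geq j$. Let $p_j(t)\in\mathbb N[t]^r$ count the indecomposable summands of that term by isomorphism type and degree of generator. Then $\|p_j(t)\|\le c\,t^j$ for $0\le t<1$, with $c$ independent of $j$. Exactness gives
$$K(t)\sum_{j\ge0}(-1)^jp_j(t)=e_b,$$
and the series converges absolutely for $0\le t<1$.

Since $b$ is arbitrary, $\det K(t)\neq0$ on $[0,1)$. As $\det K(0)=1$, continuity gives $\det K(1)\geq0$. Together with Step 4, this proves Proposition 2. ∎

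**Remark.** Take an oriented $n$-cycle modulo the square of the radical, and let $M$ be the algebra itself. Then $\det K=1-(-1)^n$. For $n=3$ the algebra is cluster-tilted and $\det K=2$, so the determinant need not be $1$. For $n=4$ the algebra is still representation-finite, graded and self-injective, but Step 2 fails and $\det K=0$.

## 4. Proof of Theorem 3 in the simply-laced case

**Lemma 4.** *Let $f:\mathbb R^n\to\mathbb R^n$ agree, on each maximal cone of a finite complete fan, with a linear map of positive determinant. Suppose every point of some nonempty open set has exactly one preimage. Then $f$ is bijective.*

*Proof.* The map $f$ is continuous and proper, and its fibres are finite. Call $y$ *generic* if it is not in the image of any cone of dimension less than $n$. Generic points are dense. For an open ball $B$, the Brouwer degree $\deg(f,B,y)$ is locally constant for $y\notin f(\partial B)$. For generic such $y$ it equals the number of preimages in $B$, since all the determinants are positive.

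Taking $B$ large shows that all generic points have the same number of preimages. By hypothesis this number is one. The image of $f$ is thus dense and closed, so $f$ is surjective.

Suppose $f(z_1)=f(z_2)=y$ with $z_1\neq z_2$. Since the fibre is finite, we can choose disjoint open balls $B_i\ni z_i$ and an open ball $V\ni y$ that misses both sets $f(\partial B_i)$. Each set $f(B_i)\cap V$ has nonempty interior, so it contains a generic point. Hence $\deg(f,B_i,\cdot)\ge1$ throughout $V$ for $i=1,2$. A generic point of $V$ then has two preimages, a contradiction. ∎

We apply the lemma to $f=d_C\circ g^{-1}$ and the fan of (M5). Let $U$ be a cluster. Let $G$ and $D$ be the matrices with columns $g(\beta)$ and $d_C(\beta)$ for $\beta\in U$. On the cone of $U$, the map $f$ equals $DG^{-1}$.

By (M2), $\bigoplus_{\beta\in U\setminus C}M_\beta$ is a basic support $\tau$-tilting module. For $\alpha,\beta\in U$, (M3) and (M5) give
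$$g(\alpha)\cdot d_C(\beta)=
\begin{cases}
\hom(M_\alpha,M_\beta)&\text{if }\alpha,\beta\notin C,\\
-(\alpha\|\beta)=\delta_{\alpha\beta}&\text{if }\alpha\in C .
\end{cases}$$
So $G^{\mathsf T}D$ is block triangular. Its diagonal blocks are an identity matrix and the matrix of Proposition 2. Therefore
$$\det(DG^{-1})=\frac{\det(G^{\mathsf T}D)}{(\det G)^2}>0 .$$

Finally, suppose all coordinates of $d_C(m)$ are negative. By (R1), the support of $m$ contains $C$, and hence equals $C$. Then $d_C(m)=-\sum_i m(\gamma_i)e_i$. So every point of the open negative orthant has exactly one preimage. By Lemma 4, $f$ is bijective, and hence so is $d_C$. ∎

The $\tau$-rigid $\Gamma$-modules are the sums $\bigoplus M_\beta^{m(\beta)}$ for integer-valued $m\in|\Delta|$ vanishing on $C$. So we also recover [FG2, Corollary 1.3]: these modules are determined by their dimension vectors.

## 5. Proof of Theorem 3 in the remaining types

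We use the classical folding of root systems, which produces $B_n,C_n,F_4,G_2$ from $A_{2n-1},D_{n+1},E_6,D_4$. There is a simply-laced system $\widetilde\Phi$ with a diagram automorphism $\sigma$ preserving the bipartition, with the following properties.

- Summing over $\sigma$-orbits is a bijection from the orbits in $\widetilde\Phi_{\ge-1}$ to $\Phi_{\ge-1}$. We write $O(\beta)$ for the orbit with sum $\beta$.
- The orbits of simple roots are the $O(\alpha_i)$, and $s_i$ is the restriction of the product of the commuting reflections in the roots of $O(\alpha_i)$.

It follows that $O(\tau_\pm\beta)=\tilde\tau_\pm O(\beta)$. We claim that
$$(\alpha\|\beta)=\sum_{b\in O(\beta)}(a\|b)\qquad\text{for every }a\in O(\alpha). \tag{3}$$
The assertion is invariant under $\tau_\pm$, so by (R1) we may assume that $\alpha$ is a negative simple root. It then follows by comparing coefficients in $\beta=\sum_{b\in O(\beta)}b$.

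Taking $\alpha=\beta$ in (3) shows that each orbit is pairwise compatible. For $\alpha\neq\beta$, (3) shows that $\alpha$ and $\beta$ are compatible if and only if $O(\alpha)\cup O(\beta)$ is pairwise compatible. So the rule $\tilde m(b)=m(\beta)$ for $b\in O(\beta)$ identifies $|\Delta|$ with the $\sigma$-fixed part of $|\widetilde\Delta|$.

The pairwise compatible set $\widetilde C=\bigcup_{\gamma\in C}O(\gamma)$ is a cluster. Indeed, suppose $b\notin\widetilde C$ is compatible with all of $\widetilde C$. By symmetry, so is every element of its orbit $O(\beta)$. By (3), $\beta\notin C$ is then compatible with all of $C$, which contradicts the maximality of $C$.

By Section 4, the map $d_{\widetilde C}:|\widetilde\Delta|\to\mathbb R^{\widetilde C}$ is bijective. It commutes with $\sigma$, so it restricts to a bijection between the $\sigma$-fixed parts. By (3),
$$d_{\widetilde C}(\tilde m)_a=d_C(m)_\gamma\qquad\text{for }\gamma\in C,\ a\in O(\gamma),$$
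so this restriction is $d_C$. This proves Theorem 3, and with it Theorem 1. ∎
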